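# Equilibrium with limited stock market participation for arbitrary power utilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Basak–Cuoco economy, one investor trades a stock and a bond, and the other trades only the bond. For power utilities, an equilibrium was known to exist only when the restricted investor is logarithmic, or when both investors have the same risk aversion γ < 1. We prove existence on every finite horizon for all risk aversions and all discount rates, allowing stochastic dividend growth and volatility. We also treat the infinite horizon under explicit conditions. The interest rate and allocation are unique among regular equilibria, Markovian or not, and the stock price contains a bubble. The proof adapts the gradient estimates for decoupling fields of Fromm and Imkeller to a singular system with a free boundary.

## 1. Introduction

### 1.1 The model

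Let $W$ be a $d$-dimensional Brownian motion with its augmented filtration, and let $T\in(0,\infty]$. Processes are defined on $[0,T)$. One share of stock pays dividends at rate $D$, where
$$dD=D\,(\mu(Y)\,dt+\sigma(Y)\cdot dW),\qquad dY=b(Y)\,dt+a(Y)\,dW,$$
with $D_0>0$ and $Y_0\in\mathbb R^m$. For $m=0$, $D$ is a geometric Brownian motion. We assume throughout:

**(A)** The functions $\mu,\sigma,b,a$ are bounded, with bounded derivatives of all orders. For some $c>0$, we have $|a^\top p-p_0\sigma|\ge c\,|(p_0,p)|$ for all $(p_0,p)\in\mathbb R^{1+m}$.

A *price system* consists of a positive continuous semimartingale $S$ and a progressive interest rate $r$ with $\int_0^t|r|<\infty$ for every finite $t\le T$. Put $B_t=\exp\int_0^t r$. A plan $(\phi,\tilde c)$ of stock holdings and nonnegative consumption is *admissible* if its wealth, given by
$$dX=\phi\,(dS+D\,dt)+r(X-\phi S)\,dt-\tilde c\,dt,$$
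stays nonnegative.

Investor 2 has initial wealth $x_0>0$ and must choose $\phi=0$. Investor 1 has initial wealth $S_0-x_0$ and is unrestricted. Investor $i$ maximizes $\mathbb E\int_0^Te^{-\rho_it}U_i(\tilde c_t)\,dt$. Here $\rho_i\in\mathbb R$, $\gamma_i>0$, and $U_i(x)=x^{1-\gamma_i}/(1-\gamma_i)$, or $\log x$ if $\gamma_i=1$.

An *equilibrium* is a price system together with optimal admissible plans $(1,c_1)$ and $(0,c_2)$ of finite expected utility, with wealths $X_1,X_2$, such that $c_1+c_2=D$ and $X_1+X_2=S$.

Write $M_i=e^{-\rho_it}c_i^{-\gamma_i}$. We call an equilibrium *regular* if:

1. $c_1,c_2$ are positive and continuous, and $BM_1,BM_2$ are local martingales (the Euler equations);
2. the volatility of $\log c_2$ is bounded;
3. $c_2/X_2$ lies between two positive constant multiples of $1+1/(T-t)$.

### 1.2 Previous results

Incomplete-market equilibria of this kind were formulated by Cuoco and He [4], but there is no general existence theorem; see the discussion in [6]. The following cases are known.

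- **Logarithmic restricted investor.** This is the case solved by Basak and Cuoco [1]. Hugonnier [8] showed that the log-log equilibrium has a bubble, and Prieto [12] treated a stockholder with power utility. These proofs use the explicit consumption rule of a logarithmic investor.
- **Exponential utilities.** Weston [13] proved existence in this case, which has no wealth effects.
- **Identical power utilities with $\gamma<1$.** Guasoni, Larsen and Leoni [6] proved existence for $\gamma_1=\gamma_2\in(0,1)$, $\rho_1=\rho_2$, $m=0$ and $T=\infty$, by a shooting argument for a singular ODE. Kwon and Larsen [9] allow different discount rates in that setting. The preprint [2] shows that the equilibrium of [6] has a bubble.

To my knowledge, existence was open for every $\gamma_2>1$. For $\gamma_2\ne1$, it was also open for unequal risk aversions, for finite horizons, and for stochastic coefficients. Heterogeneous preferences, and non-stockholders with a low elasticity of intertemporal substitution (here $1/\gamma_2$), are central to the numerical literature [3, 7].

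### 1.3 The result

Define the following functions of $y$:
$$r_i=\rho_i+\gamma_i\mu-\tfrac12\gamma_i(1+\gamma_i)|\sigma|^2,\qquad \delta_i=\rho_i-(1-\gamma_i)\big(\mu-\tfrac12\gamma_i|\sigma|^2\big)\qquad(i=1,2),$$
$$\delta_0=\big(\rho_2+(\gamma_2-1)r_1\big)/\gamma_2 .$$

**Theorem.** *Assume (A) and one of the following.*

**(F)** $T<\infty$. *The parameters $\gamma_1,\gamma_2>0$ and $\rho_1,\rho_2\in\mathbb R$ are arbitrary.*

**(I)** $T=\infty$, *$\inf\delta_i>0$ for $i=0,1,2$, and either $\gamma_2\ge1$ or $m=0$.*

*Then there is $\bar x\in(0,\infty)$ with the following properties.*

**(a)** *For every $x_0\in(0,\bar xD_0)$ there is a regular equilibrium. Its interest rate and consumption rates are smooth functions of $(t,X_2,D,Y)$. The map $x_0\mapsto c_2(0)/D_0$ is an increasing bijection onto $(0,1)$.*

**(b)** *All regular equilibria with the same $x_0$ have the same $(r,c_1,c_2)$. There is none if $x_0\ge\bar xD_0$.*

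**(c)** *In the equilibrium constructed in (a), the stock has a bubble:*
$$S_0>\frac1{M_1(0)}\,\mathbb E\int_0^TM_1D\,dt .$$

For $m=0$, $\delta_1$ and $\delta_2$ are the dividend yields in the two single-investor economies. The number $\delta_0$ is the consumption–wealth ratio of investor 2 at the constant rate $r_1$. In the setting of [6], condition (I) reduces to $\delta_1>0$, which is their hypothesis $A>1$.

I do not claim that (I) is necessary. The case $T=\infty$, $\gamma_2<1$, $m\ge1$ is not covered.

### 1.4 Method

Equilibrium reduces to a forward–backward SDE for the wealth and consumption of investor 2. We follow the strategy that Fromm and Imkeller [5] used for single-agent utility maximization:

- A decoupling field can be continued backward in time as long as its gradient is controlled.
- Its derivative in the wealth direction solves a scalar Riccati equation. This is estimated using a logarithmic transform, a sign condition and a bounded auxiliary function.
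- Control of that one derivative gives control of the derivatives in the exogenous directions.

The theorems of [5] do not apply here. Our forward drift is quadratic in the backward volatility and blows up as $c_1\to0$. We therefore carry out the strategy in PDE form, with Bernstein's technique for the last step. The main observation is that the singular term has a favorable sign in the Riccati equation, and is strong enough there to absorb the singular terms in the other gradient estimates.

Below, $c$ and $C$ without subscripts denote positive constants that may change from line to line.

## 2. The forward–backward system

Put $\beta=1/\gamma_2$ and $\nu=\mu-\frac12|\sigma|^2$. For $s<0$ and $z\in\mathbb R^d$ define
$$\lambda=\frac{e^s}{1-e^s},\qquad \alpha=\frac{\gamma_1\lambda}{\gamma_2+\gamma_1\lambda},\qquad K=\frac{\gamma_2\alpha}2\big(1+\gamma_2+(1+\gamma_1)\lambda\big),$$
$$R(y,s,z)=r_1+\alpha\big(r_2-r_1+\gamma_2(\gamma_1-\gamma_2)\,\sigma\cdot z\big)-K|z|^2,$$
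$$q(y,z)=-\beta r_2+\gamma_2\,\sigma\cdot z+\tfrac12\gamma_2|z|^2 .$$

**Lemma 1.** *Let $s<0$ be an Itô process with volatility $Z$, and set $c_2=e^sD$, $c_1=D-c_2$. Then $BM_1$ and $BM_2$ are local martingales if and only if $r=R(Y,s,Z)$ and $s$ has drift $\beta r+q(Y,Z)$.*

*Proof.* Write $dc_i/c_i=\mu_i\,dt+\sigma_i\cdot dW$. Then
$$\sigma_2=\sigma+Z,\qquad\sigma_1=\sigma-\lambda Z,\qquad(1-e^s)\mu_1+e^s\mu_2=\mu .$$
By Itô's formula, $BM_i$ is a local martingale exactly when
$$\mu_i=(r-\rho_i)/\gamma_i+\tfrac12(1+\gamma_i)|\sigma_i|^2 .$$
The average of these two equations with weights $1-e^s$ and $e^s$ rearranges to $r=R$. Since $s$ has drift $\mu_2-\frac12|\sigma_2|^2-\nu$, the equation for $i=2$ says that this drift is $\beta r+q$. ∎

With $\xi=\log(X_2/D)$ and $k=c_2/X_2=e^{s-\xi}$, we obtain
$$\begin{aligned}d\xi&=\big(R(Y,s,Z)-k-\nu\big)\,dt-\sigma\cdot dW,\\ ds&=\big(\beta R(Y,s,Z)+q(Y,Z)\big)\,dt+Z\cdot dW .\end{aligned}\tag{1}$$
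The third regularity condition plays the role of a terminal condition.

Write $x=(\xi,y)$, let $\mathcal L$ be the generator of $(-\log D,Y)$, and set
$$\bar\nabla f=a^\top\nabla_yf-\sigma f_\xi .$$
By (A), $\mathcal L$ is uniformly elliptic and $|\bar\nabla f|\asymp|\nabla f|$. A decoupling field $s=u(t,\xi,Y)$ for (1) should solve
$$u_t+\mathcal Lu+(u_\xi-\beta)R(y,u,\bar\nabla u)-e^{u-\xi}u_\xi-q(y,\bar\nabla u)=0\quad\text{on }\{u<0\}.\tag{2}$$

### Structure of $R$

We have $\alpha\asymp\alpha'\asymp e^s$, $\lambda'=\lambda(1+\lambda)$ and $e^s(1+\lambda)=\lambda$. Hence $K\asymp\lambda$ and $K'\ge c(\lambda^2+e^s)$. With Young's inequality this gives
$$R\le C,\qquad|R-r_1|\le C(e^s+\lambda|z|^2),\qquad|R_y|\le C(1+|z|),\qquad R_z=-2Kz+O(1),\tag{3}$$
and the sign condition
$$-R_s\ge c\lambda^2|z|^2+e^s\big(c|z|^2-C\big).\tag{4}$$

Put $w=-s$ and $\kappa=(1+\gamma_1)/2$. The functions $\lambda-1/w$ and $(\alpha-1)/w$ are smooth up to $w=0$. Thus, for $0<w\le2$,
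$$R=-\gamma_2\kappa|z|^2/w+\hat R,\tag{5}$$
where $\hat R$ is a quadratic polynomial in $z$ whose coefficients are bounded with bounded derivatives.

### An auxiliary function

For $L\ge1$ choose a smooth $\Gamma:\mathbb R\to\mathbb R$ such that $\Gamma'$ is monotone, $\Gamma'=1$ on $(-\infty,-2L]$, $\Gamma'=\gamma_2$ on $[-L,\infty)$, and $|\Gamma''|\le C/L$. Set
$$h(y,s,z)=(1-\beta\Gamma')R-\nu-\Gamma'q-\tfrac12\Gamma''|z|^2,\qquad h^*(y,s)=h\big(y,s,-\sigma/\Gamma'(s)\big).$$
The first term of $h$ is read as zero for $s\ge-L$. So $h$ is defined for all real $s$, $|h|\le C(1+|z|^2)$, and $h^*$ is bounded.

**Lemma 2.** *There are $L\ge1$ and a smooth function $\bar k(t)\asymp1+1/(T-t)$ such that*
$$c\bar k\le h^*+\bar k'/\bar k\le C\bar k,\qquad|\bar k'/\bar k|\le C\bar k .\tag{6}$$

*Proof.* Under (F), take $L=1$ and $\bar k=e^{t\sup|h^*|}/(T-t)$.

Under (I), take $\bar k=1$. By (3), $|h^*-h_0(y,\Gamma')|\le C(e^{-L}+1/L)$ with $C$ independent of $L$, where
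$$h_0(y,p)=(1-\beta p)r_1+\beta p\,r_2-\nu+\gamma_2|\sigma|^2\Big(1-\frac1{2p}\Big).$$
This is concave in $p>0$, with $h_0(y,1)=\delta_0$ and $h_0(y,\gamma_2)=\delta_2$. Hence $\inf h^*>0$ for large $L$. ∎

We fix these $\Gamma$ and $\bar k$.

## 3. Uniform gradient estimates

### 3.1 A penalized equation

Let $n\ge3$. Choose a smooth $\vartheta_n:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-2/n]$ and to $0$ on $[-1/n,\infty)$. Choose a smooth nondecreasing $P_n$ that vanishes on $(-\infty,-3/n]$, is constant on $[0,\infty)$, and satisfies $P_n'\ge|\vartheta_n'R|$ whenever $|z|\le n$. Put
$$R^n=\vartheta_nR-P_n,\qquad\lambda_n=\vartheta_n\lambda .$$
These are defined for all real $s$. For $|z|\le n$ we have $-R^n_s\ge-\vartheta_nR_s$. So (4) gives, for $|z|\le n$,
$$-R^n_s\ge c\lambda_n^2|z|^2-C,\qquad R^n_s\le0\ \text{ if }|z|\ge C.\tag{7}$$

Fix a smooth $\Theta$ with $\Theta(s)=s$ for $s\le0$, $\Theta'=\gamma_2$ for $s\ge1$, and $\Theta'$ monotone. Then $\Theta-\Gamma$ is bounded. Take $T_n<T$ with $T_n\uparrow T$, and consider on $\mathbb R^{1+m}$ the problem
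$$u_t+\mathcal Lu+F(x,u,\nabla u)=0,\qquad\Gamma(u(T_n,x))=\xi+\log\bar k(T_n),\tag{8}$$
where
$$F=(u_\xi-\beta)R^n(y,u,\bar\nabla u)-e^{\Theta(u)-\xi}u_\xi-q(y,\bar\nabla u).$$
By a *solution* we mean one for which $v=u-u(T_n,\cdot)$ and all its derivatives are bounded.

The equation for $v$ is semilinear and uniformly parabolic. Its nonlinearity and all derivatives of the nonlinearity are bounded when $(v,\nabla v)$ is bounded. We use the standard local theory for such equations [10, 11]: a solution exists near $T_n$, and it continues backward as long as $\|v(t)\|_{C^1}$ stays bounded. This follows from a contraction argument in Duhamel's formula and Schauder estimates.

**Proposition 3.** *Let $u$ solve (8) on $[t_0,T_n]\subset[0,T_n]$, with $|\bar\nabla u|\le n$. Put*
$$g=\xi-\Gamma(u)+\log\bar k,\qquad N=u_\xi .$$
*Then*
$$|g|\le C,\qquad c\le N\le C,\qquad|\nabla u|\le C,\tag{9}$$
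*with constants independent of $n$ and $t_0$.*

For large $n$, continuity in time then shows that $\|\bar\nabla u(t)\|_\infty$ never reaches $n$. So (8) has a solution $u^n$ on all of $[0,T_n]$, and it satisfies (9).

### 3.2 Proof of Proposition 3

Write $Z=\bar\nabla u$ and $k=e^{\Theta(u)-\xi}$. Define
$$\mathcal G=\partial_t+\mathcal L+(R^n-k)\partial_\xi,\qquad\mathfrak b=(N-\beta)R^n_z-q_z,\qquad\mathcal A=\mathcal G+\mathfrak b\cdot\bar\nabla .$$
Both operators obey the chain rule $\mathcal A\psi(f)=\psi'\mathcal Af+\frac12\psi''|\bar\nabla f|^2$. Equation (8) reads $\mathcal Gu=\beta R^n+q$.

At a maximum of a function $\Phi$ at a time before $T_n$, we have $\nabla\Phi=0$, $\mathcal G\Phi\le0$ and $\mathcal A\Phi\le0$. We argue as if suprema were attained. This is legitimate because, for the fixed solution $u$, every $\Phi$ below and all coefficients are bounded. Indeed, if $\sup\Phi>\sup\Phi(T_n,\cdot)$, maximize $\Phi-\tau\sqrt{1+|x|^2}$ and let $\tau\downarrow0$. The relations then hold up to errors tending to zero, along a sequence on which $\Phi\to\sup\Phi$.

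**Step 1: the bound on $g$.** Since $R^n=R$ wherever $1-\beta\Gamma'\neq0$,
$$\mathcal Gg=h(y,u,Z)+\bar k'/\bar k-k,\qquad\bar\nabla g=-\sigma-\Gamma'Z,\qquad k=\bar k\,e^{\Theta(u)-\Gamma(u)-g}.\tag{10}$$
We have $g(T_n)=0$. At an earlier extremum, $Z=-\sigma/\Gamma'$, so $h=h^*$. By (6), $k\ge c\bar k$ at a maximum and $k\le C\bar k$ at a minimum. Hence $|g|\le C$. In particular $k\asymp\bar k\ge c$ everywhere.

**Step 2: the Riccati equation and the upper bound on $N$.** We have $F_\xi=kN$ and $F_u=(N-\beta)R^n_s-k\Theta'N$. Differentiating (8) in $\xi$ gives
$$\mathcal AN=-(F_u+k)N=N\big[(\beta-N)R^n_s+k(\Theta'N-1)\big].\tag{11}$$
Let $N_0=\min(1,\beta)$ and $N_1=\max(1,\beta)$. The functions $1/\Theta'$, $1/\Gamma'$ and $N(T_n,\cdot)$ take values in $[N_0,N_1]$. Read as a linear equation with bounded coefficients, (11) shows that $\inf N>0$, so $\log N$ is bounded for our fixed solution.

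By (A), $|Z|\ge cN$. So by (7), $R_s^n\le0$ once $N$ exceeds a fixed constant. If also $N\ge2N_1$, then $\mathcal AN\ge kN\ge c$, which is impossible at a maximum. Hence $N\le C$.

**Step 3: the lower bound on $N$.** Where $N\le N_0$, (7) and (11) give
$$\mathcal A\log N\le C-\tfrac12|\bar\nabla\log N|^2 .\tag{12}$$

*Case $T<\infty$.* With $C$ from (12), let $\Phi=\log N+(C+1)(T_n-t)$. Then $\mathcal A\Phi\le-1$ wherever $\Phi\le\log N_0$. Hence $\Phi\ge\log N_0$, and $N\ge N_0e^{-(C+1)T}$.

*Case $\gamma_2\ge1$.* Here $N(T_n,\cdot)\ge\beta$, and
$$\mathcal A(N-\beta)-N(k\Theta'-R^n_s)(N-\beta)=kN(\beta\Theta'-1)\le0 .$$
The linear maximum principle gives $N\ge\beta$.

*Case $T=\infty$, $m=0$.* Here $Z=-N\sigma$ and $\bar\nabla g=-(1-\Gamma'N)\sigma$. The function $\mathcal Gg$ is bounded, and $R^n_z\cdot\sigma\ge-C$ by (3). So where $N\le N_0/2$, we have $|\bar\nabla g|\ge|\sigma|/2$ and
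$$\mathcal Ag=(\beta-N)(1-\Gamma'N)\,R^n_z\cdot\sigma+O(1)\ge-C .$$
At a minimum of $\log N-Ag$ in this region, $\bar\nabla\log N=A\bar\nabla g$. Then (12) yields
$$0\le C+CA-A^2|\sigma|^2/8,$$
which is false for a large fixed $A$. So $N\ge N_0/2$ at the minimum. Since $g$ is bounded, $N\ge c$ everywhere.

**Step 4: a Lyapunov function.** Put
$$G=|\nabla u|^2,\qquad j=|N-\beta|\,\lambda_n(u),\qquad H=(1+j^2)G+|\bar\nabla N|^2 .$$
By Step 3, $G\ge c$. By (3),
$$|\mathfrak b|\le C(1+j)\sqrt G,\qquad|F_y|\le C(1+j)G.\tag{13}$$
Let $\tilde{\mathcal A}=\mathcal A+\bar\nabla\log N\cdot\bar\nabla$. We construct a function $\Psi$ with
$$|\Psi|\le C,\qquad|\bar\nabla\Psi|^2\le CH,\qquad\tilde{\mathcal A}\Psi\ge H-Ck .\tag{14}$$

The chain rule gives $\tilde{\mathcal A}(1/N)=-N^{-2}\mathcal AN$. So by (11), $f=1-\beta/N$ satisfies
$$\tilde{\mathcal A}f=-\beta R^n_sf+\beta k(\Theta'-1/N).$$
Using (7) and $c\le N\le C$, we get
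$$\tilde{\mathcal A}f^2=2f\tilde{\mathcal A}f+|\bar\nabla f|^2\ge c\big(j^2G+|\bar\nabla N|^2\big)-Ck .$$

Next, (10) and (13) give $|\tilde{\mathcal A}g|\le C(H+k)$ and $cG-C\le|\bar\nabla g|^2\le CG$. For a large fixed $A$, therefore,
$$\tilde{\mathcal A}e^{Ag}=Ae^{Ag}\big(\tilde{\mathcal A}g+\tfrac A2|\bar\nabla g|^2\big)\ge cG-C\big(j^2G+|\bar\nabla N|^2+k\big).$$
Then $\Psi=A_1e^{Ag}+A_2f^2$ satisfies (14), if we take $A_1$ large and then $A_2$ large.

**Step 5: the remaining derivatives.** The spatial derivatives $u_i$ satisfy
$$\mathcal Au_i=-F_uu_i-F_{x_i}+O\big(|\nabla^2u|+\sqrt G\big).$$
Put $Q^2=\sum_i|\bar\nabla u_i|^2\asymp|\nabla^2u|^2$. By (13),
$$\tfrac12\mathcal AG\ge-F_uG-kN^2-CG\sqrt H-CQ\sqrt G+\tfrac12Q^2 .$$

Let $\ell=\frac12\log G$. Then $\mathcal A\ell=\mathcal AG/(2G)-|\bar\nabla\ell|^2$ and $|\bar\nabla\ell|^2\le Q^2/G$. For $0<\varepsilon<1$, Young's inequality gives
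$$\mathcal A\ell\ge-F_u-kN^2/G-C\sqrt H-C\varepsilon^{-2}-\tfrac{1+\varepsilon^2}2|\bar\nabla\ell|^2 .$$
By (11),
$$-\mathcal A\log N=F_u+k+\tfrac12|\bar\nabla\log N|^2 .$$
The singular term $F_u$ cancels in the sum.

Consider a maximum of $\Phi=\ell-\log N+\varepsilon\Psi$. If $G\le2N^2$ there, which includes the terminal time, then $\sup\Phi\le C$. Otherwise we use $\bar\nabla\ell=\bar\nabla\log N-\varepsilon\bar\nabla\Psi$ to get
$$\tfrac12|\bar\nabla\log N|^2-\tfrac{1+\varepsilon^2}2|\bar\nabla\ell|^2\ge\varepsilon\,\bar\nabla\log N\cdot\bar\nabla\Psi-C\varepsilon^2H .$$
The first term on the right turns $\varepsilon\mathcal A\Psi$ into $\varepsilon\tilde{\mathcal A}\Psi$. By (14),
$$0\ge\mathcal A\Phi\ge\big(\tfrac12-C\varepsilon\big)k+(\varepsilon-C\varepsilon^2)H-C\sqrt H-C\varepsilon^{-2},$$
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ with $C\varepsilon\le\frac12$. Then $G\le H\le C$ at the maximum. In both cases $\sup\Phi\le C$, so $G\le C$ everywhere. ∎

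## 4. The decoupling field

**Proposition 4.** *There is a continuous $u:[0,T)\times\mathbb R^{1+m}\to(-\infty,0]$ that is smooth and solves (2) on $O=\{u<0\}$. On $O$,*
$$c\le u_\xi\le C,\qquad|\nabla u|\le C,\qquad c\bar k\le e^{u-\xi}\le C\bar k .\tag{15}$$
*For each $t_1<T$, $u$ is uniformly Lipschitz in $x$ and $\frac12$-Hölder in $t$ on $\{t\le t_1\}$. For each $(t,y)$ there is a finite $\xi^*(t,y)$ such that $u(t,\cdot,y)$ maps $(-\infty,\xi^*)$ diffeomorphically onto $(-\infty,0)$ and vanishes on $[\xi^*,\infty)$.*

*Proof.* Fix a smooth nondecreasing $\chi\le0$ with $\chi(s)=s$ for $s\le-1$ and $\chi$ constant on $[-\frac12,\infty)$. For $0<\varrho\le1$ and large $n\ge6/\varrho$, put $\psi=\varrho\chi(u^n/\varrho)$.

On $\{u^n\le-\varrho/2\}$ we have $R^n=R=O(1/\varrho)$. Hence, for $t\le t_1$,
$$|\nabla\psi|\le C,\qquad|(\partial_t+\mathcal L)\psi|\le C/\varrho,\qquad|\psi-u^n\wedge0|\le\varrho,$$
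where $C$ may depend on $t_1$. Apply Itô's formula to $\psi$ along the diffusion generated by $\mathcal L$. For $t,t'\le t_1$ with $|t-t'|\le1$, we get
$$|u^n(t,x)\wedge0-u^n(t',x)\wedge0|\le2\varrho+C|t-t'|^{1/2}+C|t-t'|/\varrho .$$
By (9) and Arzelà–Ascoli, a subsequence of $u^n\wedge0$ converges locally uniformly to some $u$. Taking $\varrho=|t-t'|^{1/2}$ in the limit gives the Hölder bound.

Near a point of $O$, the functions $u^n$ eventually solve (2) with bounded gradients. Interior $W^{2,1}_p$ and Schauder estimates [10] give convergence with all derivatives there. So (2) and (15) hold. The same estimates bound every derivative of $u$ of positive order on each set $\{u\le-\varrho,\ t\le t_1\}$.

Finally, $u$ is nondecreasing in $\xi$. The bound on $g$ shows that $u\to-\infty$ as $\xi\to-\infty$, and that $u=0$ for large $\xi$. ∎

We set $\bar x=\exp\xi^*(0,Y_0)$.

## 5. Existence: proof of (a)

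Let $\xi_0=\log(x_0/D_0)<\xi^*(0,Y_0)$. Substitute $s=u(t,\xi,Y)$ and $Z=\bar\nabla u(t,\xi,Y)$ into the first equation of (1). Its coefficients are locally Lipschitz on $O$. So it has a unique strong solution up to the time $\zeta\le T$ at which $(t,\xi,Y)$ leaves every compact subset of $O$. By (2), the second equation of (1) also holds.

Define $r=R(Y,s,Z)$, $c_2=e^sD$, $c_1=D-c_2$ and $X_2=e^\xi D$. Then
$$dX_2=(rX_2-c_2)\,dt,\qquad X_2(t)=x_0B_t\,e^{-\int_0^tk}.$$
By Lemma 1, $L_i=BM_i$ are positive local martingales on $[0,\zeta)$, with
$$dL_1=-\gamma_1L_1(\sigma-\lambda Z)\cdot dW,\qquad dL_2=-\gamma_2L_2(\sigma+Z)\cdot dW .$$

**No explosion.** On $\{\zeta<\infty\}$ both $L_i$ have finite limits at $\zeta$. The limit of $L_2$ is positive because $Z$ is bounded. Since $r\le C$, $B$ also has a finite limit.

Suppose this limit is zero. Then $M_2\to\infty$, so $s\to-\infty$. By (3), $r$ is then bounded near $\zeta$, which contradicts $B\to0$.

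Thus $B$ has a positive limit, $\int_0^\zeta|r|<\infty$, and both $M_i$ have finite limits. So $s$ stays in a compact subset of $(-\infty,0)$. If $\zeta<T$, then (15) confines $(t,\xi,Y)$ to a compact subset of $O$, which is impossible. Hence $\zeta=T$.

**The budget of investor 2.** The process $L_2$ is a true martingale. Also $\int_0^tk\ge c\int_0^t\bar k\to\infty$ as $t\uparrow T$. Therefore
$$\mathbb E\int_0^tM_2c_2=x_0\,\mathbb E\Big[L_2(t)\big(1-e^{-\int_0^tk}\big)\Big]\longrightarrow x_0M_2(0).\tag{16}$$

**The stock price.** The process $M_1X_2+\int M_1c_2$ is a nonnegative local martingale, so $\mathbb E\int_0^TM_1c_2\le x_0M_1(0)$. Distinguishing the cases $c_1\le c_2$ and $c_1>D/2$ gives
$$M_1c_1\le M_1c_2+Ce^{-\rho_1t}D^{1-\gamma_1}.$$
The last term has expectation at most $Ce^{-t\inf\delta_1}$. Thus $\mathbb E\int_0^TM_1c_1<\infty$, and we may define
$$X_1(t)=\frac1{M_1(t)}\,\mathbb E\Big[\int_t^TM_1c_1\Bigm|\mathcal F_t\Big],\qquad S=X_1+X_2 .\tag{17}$$
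These are positive continuous semimartingales, and $M_1S+\int M_1D$ is a local martingale. Moreover,
$$dX_1=dS+D\,dt+r(X_1-S)\,dt-c_1\,dt .$$
So the plans $(1,c_1)$ and $(0,c_2)$ are admissible and clear the markets.

**Finite utilities.** For $\gamma_i\ne1$, finiteness follows from $\mathbb E\int_0^TM_ic_i<\infty$. For $\gamma_i=1$, it suffices to show $\mathbb E|\log c_i(t)|\le C(1+t)$, since $\rho_i=\delta_i>0$ under (I).

With $\chi$ as in Section 4, $\chi(s)$ has bounded drift and volatility. This gives the bound for $c_2$, and hence for $\log B=\log L_2-\log M_2$. The bound for $c_1$ follows from $c_1\le D$ and $\log^+M_1\le L_1+|\log B|$.

**Optimality.** Let $(\phi,\tilde c)$ be admissible for investor $i$, with wealth $X$. Integration by parts shows that $M_iX+\int M_i\tilde c$ is a local martingale; for $i=2$ this uses $\phi=0$. It is nonnegative, so by (16) and (17),
$$\mathbb E\int_0^TM_i\tilde c\le M_i(0)X_i(0)=\mathbb E\int_0^TM_ic_i .$$
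Concavity gives $e^{-\rho_it}\big(U_i(\tilde c)-U_i(c_i)\big)\le M_i(\tilde c-c_i)$. Integrating proves optimality.

Regularity and the bijection in (a) follow from Proposition 4. ∎

## 6. Uniqueness: proof of (b)

We first determine the behavior of $N=u_\xi$ at the free boundary.

**Lemma 5.** *For every $t_2<T$ there is $C$ such that $|N-\beta|\le C|u|$ and $|\nabla N|\le C$ on $O\cap\{t\le t_2\}$.*

*Proof.* Fix $t_1\in(t_2,T)$, and let constants depend on $t_1,t_2$. Define $\mathcal A$ as in Section 3, with $R$ in place of $R^n$. Put $w=-u$, $Z=\bar\nabla u$ and $\eta=\gamma_2N-1$. By (15), $c\le|Z|\le C$ and $c\le1+\eta\le C$.

For $0<w\le2$ and $t\le t_1$, we use (5), (11) and $\mathcal Au=\beta R+q+\mathfrak b\cdot Z$ to get
$$\mathcal A\eta=\kappa\,\eta(1+\eta)\frac{|Z|^2}{w^2}+O(1),\qquad\mathcal Aw=\kappa(1+2\eta)\frac{|Z|^2}w+O(1).\tag{18}$$

Define
$$(J,\omega)=\begin{cases}\big(\eta(1+\eta),\ 1+2\eta\big)&\text{if }\eta>0,\\ \big(-\eta,\ 1+\eta\big)&\text{if }\eta\le0,\end{cases}\qquad\mathcal B=\mathcal A-\kappa\,\omega\,\frac{|Z|^2}{w^2}.$$
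Then $|\eta|\le J\le C$ and $\omega\ge\max(c,1+2\eta)$. By (18), $\mathcal BJ\ge-C$ where $J>0$ and $w\le1$.

We use two barriers on $\{0<w\le1\}$. The function $\varphi(w)=1-e^{-Aw}$ satisfies $w\varphi'\le\varphi$. So for a large fixed $A$,
$$\mathcal B\varphi(w)\le C\varphi'+\tfrac12\varphi''|Z|^2\le-e^{-A}.$$
Since $w\mathcal Aw$ is bounded, a small fixed $\theta>0$ gives
$$\mathcal Bw^{-\theta}=w^{-\theta-2}\Big[-\theta\,w\mathcal Aw+\big(\tfrac12\theta(1+\theta)-\kappa\omega\big)|Z|^2\Big]\le0 .$$

For $\varepsilon>0$, consider on $O\cap\{t<t_1\}$ the function
$$\Phi=J-\frac{A_0\,\varphi(w)}{t_1-t}-\varepsilon w^{-\theta}.$$
For large $A_0$, it can be positive only where $w<1$, with $w$ bounded away from $0$ and $t$ bounded away from $t_1$. There $J\ge\varepsilon$, and $\Phi$ is smooth with bounded derivatives. So the maximum argument of Section 3.2 applies.

At a positive maximum, $A_0\varphi/(t_1-t)\le\sup J$, and therefore
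$$0\ge\mathcal B\Phi\ge-C+\frac{A_0e^{-A}-\sup J}{t_1-t}.$$
This is false for a large $A_0$ independent of $\varepsilon$. Hence $\Phi\le0$. Letting $\varepsilon\downarrow0$ gives $|\eta|\le Cw$ for $t\le(t_1+t_2)/2$.

Now take a point $(t,x)$ with $t\le t_2$ and $w(t,x)=\varrho\le1$. By Proposition 4, $\varrho/2\le w\le2\varrho$ on a cylinder $[t,t+c^2\varrho^2]\times\{|x'-x|\le c\varrho\}$. On this cylinder $\eta=O(\varrho)$, the drift of $\mathcal A$ is $O(1/\varrho)$, and $\mathcal A\eta=O(1/\varrho)$ by (18).

The rescaled function $\varrho^{-1}\eta(t+\varrho^2\,\cdot\,,x+\varrho\,\cdot\,)$ is therefore bounded on a fixed cylinder. It solves a uniformly parabolic equation with Lipschitz leading coefficients, bounded drift and bounded source. The interior $W^{2,1}_p$ estimate with $p>m+3$ gives $|\nabla\eta(t,x)|\le C$. For $w\ge1$, this bound was obtained in Section 4. ∎

Take any regular equilibrium. By Lemma 1 it gives a solution $(\xi,s,Z)$ of (1) with $s<0$, $Z$ bounded and $k\asymp\bar k$.

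Define $\hat\xi$ by $u(t,\hat\xi,Y)=s$. It is an Itô process, because the inverse of $u$ in $\xi$ is smooth. Below, derivatives of $u$ are evaluated at $(t,\hat\xi,Y)$. Put
$$\hat Z=\bar\nabla u,\qquad\hat k=e^{s-\hat\xi},\qquad\Delta=\hat\xi-\xi=\log(k/\hat k).$$
By (15), $\Delta$ is bounded. Write $d\Delta=\mathfrak a\,dt+V\cdot dW$.

Apply Itô's formula to $u(t,\hat\xi,Y)$ and compare with (1), using (2). The volatilities give $Z=\hat Z+NV$, so $V$ is bounded. The drifts give
$$\begin{aligned}N(\mathfrak a-k+\hat k)={}&(\beta-N)\big(R(Y,s,Z)-R(Y,s,\hat Z)\big)+q(Y,Z)-q(Y,\hat Z)\\&-V\cdot\bar\nabla N-\tfrac12N_\xi|V|^2 .\end{aligned}$$

Fix $t_2<T$. By (3) and Lemma 5, $|N-\beta|(1+K)$ and $\nabla N$ are bounded on $[0,t_2]$. So the right side is $O(|V|)$ there. By Girsanov's theorem, there is an equivalent measure with Brownian motion $\tilde W$ under which
$$d\Delta=\hat k(e^\Delta-1)\,dt+V\cdot d\tilde W=\varkappa\Delta\,dt+V\cdot d\tilde W\quad\text{on }[0,t_2],$$
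where $\varkappa\ge c\bar k$ with $c$ independent of $t_2$.

Thus $e^{-\int_0^t\varkappa}\Delta_t$ is a bounded martingale under this measure, and
$$|\Delta_t|\le\|\Delta\|_\infty\exp\Big(-c\int_t^{t_2}\bar k\Big).$$
Letting $t_2\uparrow T$ gives $\Delta=0$.

Hence $(t,\xi,Y)$ stays in $O$, with $s=u(t,\xi,Y)$ and $Z=\bar\nabla u(t,\xi,Y)$. In particular $x_0<\bar xD_0$. The process $\xi$ solves the locally Lipschitz SDE of Section 5, so pathwise uniqueness identifies $(r,c_1,c_2)$. ∎

## 7. The bubble: proof of (c)

As in Hugonnier [8], the bubble arises because $L_1$ is a strict local martingale. By (17),
$$M_1(0)S_0-\mathbb E\int_0^TM_1D=x_0M_1(0)-\mathbb E\int_0^TM_1c_2\ge0 .$$
Suppose equality holds. Then the nonnegative local martingale $M_1X_2+\int M_1c_2$ is a martingale. Fix $t_1\in(0,T)$. On $[0,t_1]$, a constant multiple of this martingale dominates $L_1=M_1X_2e^{\int k}/x_0$. So $L_1$ is a martingale there, and $L_1(t_1)/L_1(0)$ defines an equivalent measure $\mathbb Q$.

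Let $w=-s$. By (3) and (5), $-\beta R=\kappa|Z|^2/w+O(1)$ and $\lambda=1/w+O(1)$ for all $w>0$. Since $dW=dW^{\mathbb Q}-\gamma_1(\sigma-\lambda Z)\,dt$, equation (1) becomes
$$dw=\Big(\frac{1-\gamma_1}2\,\frac{|Z|^2}w+O(1)\Big)dt-Z\cdot dW^{\mathbb Q}.$$
Because $c\le|Z|\le C$, a further equivalent change of measure removes the $O(1)$ term.

In the clock $\int|Z|^2dt$, the process $w$ is then a Bessel process of dimension $2-\gamma_1<2$, run for a time of at least $c^2t_1$. Such a process hits zero before any given positive time with positive probability. This contradicts $w>0$ almost surely. ∎
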